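\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}
\title[Rational equivalence and $K3$ categories]{Rational equivalence in holomorphic symplectic varieties and $K3$ categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

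\begin{abstract}
We prove Voisin's conjecture on algebraically coisotropic subvarieties, in every codimension, for the two infinite series of locally complete families of $K3^{[n]}$ type attached to cubic and Gushel--Mukai $4$-folds. For the very general member of each family, we determine the dimension of every orbit under rational equivalence. We deduce that the orbit filtration splits the natural candidate for the Bloch--Beilinson filtration on $0$-cycles. The proofs combine rational curves in dimension $4$ with a Brill--Noether calculation in $K3$ categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Voisin \cite{V4} proposed to describe the $0$-cycles of a holomorphic symplectic variety through the subvarieties along which points are rationally equivalent. Rational curves in the primitive class produce some of these subvarieties. Oberdieck, Shen, and Yin \cite{OSY} showed that they do not produce enough, even in dimension $4$.

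We carry out Voisin's program for locally complete families of unbounded dimension. Rational curves are used only on a $4$-fold. A $K3$ category then carries the information to all dimensions.

\subsection{Orbits}
Let $X$ be a holomorphic symplectic variety of dimension $2n$. The \emph{orbit} $O_x$ of $x\in X$ is the set of points rationally equivalent to $x$. It is a countable union of subvarieties, and its dimension is the largest of their dimensions. Put
\[
S_iX=\{x\in X:\dim O_x\geq i\},
\]
and let $S_i\CH_0(X)$ be the span of the points of $S_iX$. Voisin \cite{V4} conjectured the following for $0\leq i\leq n$.
\begin{enumerate}
\item[(A)] We have $\dim S_iX=2n-i$.
\item[(B)] The map $S_i\CH_0(X)\to \CH_0(X)/F^{2n-2i+1}$ is bijective, where $F^\bullet$ is the conjectural Bloch--Beilinson filtration.
\end{enumerate}
She proved that $\dim S_iX\leq 2n-i$. She also proved that a component of dimension $2n-i$ is algebraically coisotropic, and is fibered by constant cycle subvarieties of dimension $i$.

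\subsection{Cubic and Gushel--Mukai $4$-folds}
Let $Y$ be a very general cubic or Gushel--Mukai $4$-fold, and let $\CA\subset D^b(Y)$ be its Kuznetsov component. The lattice $\Lambda$ of Mukai vectors is $A_2$ in the first case and $A_1^{\oplus2}$ in the second. For $v\in\Lambda$ we write
\[
n(v)=\tfrac12v^2+1.
\]
If $v$ is primitive, the stable objects of class $v$ form a holomorphic symplectic variety $M(v)$ of dimension $2n(v)$. It is a very general member of a $20$-dimensional component $\mathcal M_v$ of the moduli space of polarized varieties of $K3^{[n(v)]}$ type \cite{BLMNPS,PPZ}.

An object $E\in\CA$ has a normalized third Chern character
\[
\cc(E)\in\CH_1(Y)_{\mathrm{hom}};
\]
see Section \ref{roots}. Its exterior powers define linear maps
\[
\cc^j:\CH_0(M(v))\to\CH_j(Y^j),\qquad [E]\mapsto \cc(E)\times\cdots\times\cc(E),
\]
where $\cc^0$ is the degree. We set
\begin{equation}\label{BB}
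F^{2j-1}=F^{2j}=\bigcap_{i<j}\ker\cc^i.
\end{equation}
This definition is unconditional. It gives the Bloch--Beilinson filtration if the latter exists; see Remark \ref{BBrmk}.

\begin{thm}\label{main}
For every primitive $v\in\Lambda$, the variety $M(v)$ satisfies \textup{(A)}, and it satisfies \textup{(B)} for the filtration \eqref{BB}.
\end{thm}

The existence statements extend to the entire families. They include the Lagrangian covering predicted by O'Grady; see \cite{V6}.

\begin{cor}\label{all}
Every member of $\mathcal M_v$ satisfies \textup{(A)} and is covered by Lagrangian subvarieties.
\end{cor}

\subsection{One-cycles}
Theorem \ref{main} comes from a description of all orbits. Take $u\in\Lambda$ with $u^2=2$ and a uniruled divisor $D$ in the $4$-fold $M(u)$. Define
\[
T_0=\{0\},\qquad T_j=\{\cc(E_1)+\cdots+\cc(E_j):E_1,\dots,E_j\in D\}.
\]
These sets increase with $j$ and do not depend on $u$ or $D$. They are analogs of O'Grady's filtration for $K3$ surfaces \cite{OG}. Filtrations of this kind were introduced by Shen--Yin \cite{SY} for cubic $4$-folds and by Zhang \cite{Zh} for Gushel--Mukai $4$-folds.

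\begin{thm}\label{orbits}
Let $v$ be primitive and $n=n(v)$. Then $\cc(M(v))=T_n$, and every $E\in M(v)$ satisfies
\[
\dim O_E=n-\min\{j:\cc(E)\in T_j\}.
\]
\end{thm}

Conjectures (A) and (B) were established for Hilbert schemes of $K3$ surfaces and Fano varieties of lines in \cite{V4}, and for generalized Kummer varieties in \cite{Lin}. For moduli of objects on (twisted) $K3$ surfaces see \cite{SYZ,LZ,CLZZ}. Those moduli spaces have Picard rank at least $2$ in dimension greater than $2$. In Picard rank $1$, the other complete results known to us concern small dimensions: (A) for the Lehn--Lehn--Sorger--van Straten $8$-fold \cite{V4}, and the case of double EPW sextics \cite{Zh,BL}. The case $i=n$ of (A) for the Gushel--Mukai series is due to Feyzbakhsh--Guo--Liu--Zhang \cite{FGLZ}.

The inclusion $\cc(M(v))\subset T_n$ is the sheaf/cycle correspondence proposed in \cite{SY} as a route to (A). It was tested on rational curves of low degree in \cite{SY,Zh}. Conjecture (B) needs a converse as well: every point with a large orbit must have a short class.

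We do not settle (A) for arbitrary polarized families of $K3^{[n]}$ type. Our proof of (B) applies only to the very general member of $\mathcal M_v$.

\subsection{Idea of proofs}
Given a stable object $E$ of class $v$, consider the Brill--Noether locus of objects $Q\in M(b)$ with $\Hom(E,Q)\neq0$. We compute the intersection numbers of its expected class with degree $2$ classes, and we control the stability of the kernels by the lattice points of the triangle with vertices $0,b,v$.

This locus is used twice. First we take $b$ and $v-b$ shorter than $v$, and obtain $\cc(E)\in T_{n(v)}$ by induction. Then we fix a constant cycle subvariety $W\subset M(b)$, and let $v$ tend to infinity with $(v,b)$ constant. The expected class becomes asymptotically proportional to a power of the polarization, so it detects $W$. This gives the upper bound for the dimension of an orbit.

Trading the dimension of an orbit for the length of a cycle is an idea of Voisin \cite{V3}. Induction on triangles in a rank $2$ lattice was used for Fano $3$-folds in \cite{LLPZ}. The final decomposition of $\CH_0$ follows the pattern of \cite{BFMS,Vi}.

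\subsection{Conventions}
The ground field is $\BC$. Holomorphic symplectic varieties are projective and irreducible in the sense of Beauville. Chow groups have rational coefficients; by Roitman's theorem this does not change the orbits. A cohomology class is \emph{supported} on a closed subset if it vanishes on the complement. We put $T_j=\emptyset$ for $j<0$.

\section{Moduli spaces of stable objects}

\subsection{$K3$ categories}
We recall the facts from \cite{BLMNPS,PPZ} that we need. The Serre functor of $\CA$ is $[2]$. The Mukai lattice $\widetilde H$ of $\CA$ has algebraic part $\Lambda$, and $\chi(E,E')=-(v(E),v(E'))$. We fix a stability condition as constructed there. Its central charge identifies $\Lambda_\BR$ with $\BC$. For primitive $v$, the variety $M(v)$ carries a twisted universal family, which induces a Hodge isometry
\[
\theta:v^\perp\xrightarrow{\ \sim\ }H^2(M(v),\BZ).
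\]
Thus $M(v)$ has Picard rank $1$, and every curve in it meets every divisor.

If $E_i$ are the Harder--Narasimhan factors of $E\in\CA$, then Mukai's lemma (see \cite[Section 2]{HMS}) gives
\begin{equation}\label{mukai}
\dim\Ext^1(E,E)\geq\sum_i\dim\Ext^1(E_i,E_i)\geq\sum_i2n(v(E_i)).
\end{equation}

\subsection{Roots}\label{roots}
A \emph{root} is a class $u\in\Lambda$ with $u^2=2$. We define
\[
\cc(E)=\ch_3(E)-\tau(v(E)),
\]
where the linear map $\tau:\Lambda\to\CH_1(Y)$ is chosen as follows.

Let $Y$ be a cubic with hyperplane class $h$. For one root, $M(u)$ is the Fano variety of lines, and the object of a line $l$ has $\ch_3=\pm[l]$ modulo $h^3$ \cite{LPZ}. The same then holds for all six roots. Indeed, the shift and the rotation autoequivalence permute the roots transitively. They preserve $\ch_3$ up to sign modulo $h^3$, and by \eqref{mukai} they preserve the stability of these objects. We take $\tau(v)\in\BQ h^3$ such that $\cc$ has degree $0$. The Fano variety contains a constant cycle surface whose lines have class $h^3/3$; see \cite{V2,SY}.

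Let $Y$ be a Gushel--Mukai $4$-fold, with roots $\pm u_1,\pm u_2$. Then $M(u_i)$ is a double EPW sextic \cite{PPZ}. The fixed locus of its covering involution is a constant cycle surface \cite{Zh,LYZ}. We take $\tau(u_i)$ to be the value of $\ch_3$ on this surface.

In both cases $\cc$ is additive in exact triangles, and each $M(u)$ contains a Lagrangian surface $\Sigma_u$ on which $\cc=0$.

\subsection{Zero-cycles}
Let $M=M(v)$ have dimension $2n$ and universal family $\mathcal E$. Markman's formula for the diagonal \cite{Ma1} gives
\begin{equation}\label{point}
[E]=c_{2n}(-\RHom(E,\mathcal E))\in\CH_0(M).
\end{equation}
This use of it is due to Marian--Zhao \cite{MZ}; see \cite{SY,FGLZ} for our categories.

By Bloch--Srinivas, the cycle class map of $Y$ is injective outside $\CH_1(Y)$. Riemann--Roch therefore writes $\ch(-\RHom(E,\mathcal E))$ as a class independent of $E$ plus the image of $\cc(E)$ under a correspondence. This image is homologically trivial, so it lies in codimension at least $2$. Expanding \eqref{point}, we find correspondences $\Pi_j$ from $Y^j$ to $M$ with
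\begin{equation}\label{poly}
\sum_{j=0}^n\Pi_j\circ\cc^j=\mathrm{id}\quad\text{on }\CH_0(M).
\end{equation}
In particular, \emph{the orbits in $M$ are the fibers of $\cc$}.

We will use two standard principles. First, the locus where two algebraic families of cycles are rationally equivalent is a countable union of closed subsets. Second, fix a generator $\eta\in H^{3,1}(Y)$. A family of $1$-cycles on $Y$ with nonsingular projective base pulls $\eta$ back to a holomorphic $2$-form. By Mumford's theorem, this form depends only on the pointwise classes in $\CH_1(Y)$. For the family $\cc$ on $M$ it is the symplectic form $\sigma_M=\pm\theta(\eta)$.

\subsection{Rational curves}
Let $u$ be a root and $\beta$ the primitive curve class of $M(u)$. By \cite[Theorem 0.1 and Proposition 1.1]{OSY}, the space $\overline M_{0,0}(M(u),\beta)$ has an irreducible component $B_u$ of dimension $2$ whose curves sweep out a divisor $D_u$. We give $B_u$ the reduced structure, and take $B_{-u}=B_u$ through the shift.

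Let $p:\mathcal C\to B_u$ be the universal $\BP^1$-bundle and $\ev:\mathcal C\to M(u)$ the evaluation map. The function $\cc$ descends to $B_u$. It is not constant there, since $D_u$ is not isotropic. It vanishes on the closed subset
\[
B_u^0=p(\ev^{-1}\Sigma_u)\subsetneq B_u.
\]

\begin{lem}\label{gamma}
The class $\gamma=p_*\ev^*[\Sigma_u]\in H^2(B_u,\BQ)$ is supported on $B_u^0$ and has positive degree on every curve. In particular $\dim B_u^0=1$, and $B_u^0$ meets every curve in $B_u$.
\end{lem}

\begin{proof}
The support is clear. For a curve $C\subset B_u$ we have
\[
\gamma\cdot C=[\Sigma_u]\cdot\ev_*[p^{-1}C].
\]
Both $\Sigma_u$ and $\ev(p^{-1}C)$ are Lagrangian surfaces. By \cite[Section 1.4]{OSY}, their classes are positive multiples of $5H^2-\frac16(H,H)c_2$, where $H$ is the polarization. This class has square $48(H,H)^2>0$.
\end{proof}

\subsection{Correspondences}
Let $N=\prod N_i$, where each factor is some $B_u$ or $M(u)$ with $u$ a root. We define $\cc$ on $N$ by summing over the factors. Let $\sigma_N\in H^2(N,\BC)$ be the sum of the associated classes of $2$-forms. On $B_u$ this class is determined by $p^*\sigma_{B_u}=\ev^*\sigma_{M(u)}$.

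\begin{lem}\label{transfer}
Let $M=M(v)$ with $v$ primitive and $\dim M=\dim N$. Suppose that $\cc(E)\in\cc(N)$ for very general $E\in M$.
\begin{enumerate}
\item[(i)] There is a nonsingular projective variety $\Gamma$ with generically finite surjections $\pi:\Gamma\to M$ and $\rho:\Gamma\to N$ such that $\cc\circ\pi=\cc\circ\rho$ and $\pi^*\sigma_M=\rho^*\sigma_N$. In particular $\cc(M)=\cc(N)$.
\item[(ii)] Let $N'=\prod N_i'$, where each $N'_i$ is $N_i$, a point, $B_u^0\subset B_u$, or $D_u\subset M(u)$. Then $\dim\pi(\rho^{-1}N')\geq\dim N'$.
\end{enumerate}
\end{lem}

\begin{proof}
Some component of $\{(E,y):\cc(E)=\cc(y)\}\subset M\times N$ dominates $M$. Cut it by hyperplanes until it is generically finite over $M$, and let $\Gamma$ be a resolution of a dominating component. Mumford's theorem gives $\pi^*\sigma_M=\rho^*\sigma_N$. Since $\sigma_M$ is nondegenerate, $\rho$ is generically finite, hence surjective. This proves (i).

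For (ii), let $\xi$ be the product of the classes $1$, $[\mathrm{pt}]$, $\gamma$, or $[D_u]$ corresponding to the $N_i'$. It is supported on $N'$ and is a positive multiple of a product of nef classes. Put $m=\dim N'$, and let $L$ be ample on $N$. Then $\int_N\xi L^m>0$.

If $H$ is ample on $M$, then $\pi^*H-\varepsilon\rho^*L$ is effective for some $\varepsilon>0$. Replacing one factor at a time, we obtain
\[
\int_\Gamma\rho^*\xi\cdot\pi^*H^m\geq\varepsilon^m\int_\Gamma\rho^*(\xi L^m)>0.
\]
Hence $\pi(\rho^{-1}N')$ carries a nonzero homology class of degree $2m$.
\end{proof}

\section{Brill--Noether calculations}\label{BN}

In this section $b\in\Lambda$ is primitive, $v\in\Lambda$ is not proportional to $b$, and $a=v-b$. We write
\[
n=n(b),\qquad d=n(v),\qquad r=(v,b),\qquad f=1-(a,b).
\]
Then
\begin{equation}\label{f}
f=2n-r-1=n(a)+n(b)-n(v).
\end{equation}

\subsection{Tautological classes}
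Let $\CQ$ be the twisted universal family on $M(b)$. The Chern character of $-\RHom(-,\CQ)$ defines a linear map
\[
\kappa:\widetilde H_\BC\to H^*(M(b),\BC),
\]
up to multiplication by the exponential of a degree $2$ class. Write $\kappa_i$ for its component of degree $2i$. We normalize by $\kappa_1(b)=0$. Then $\kappa_0(y)=(y,b)$, and $\kappa_1=\theta$ on $b^\perp$. Let $V$ be the rational $K$-class of rank $r$ with $\ch(V)=\kappa(v)$. The class $c_{r+1}(V)$ is unchanged by twisting, so it does not depend on the normalization.

We use the following universality theorem of Markman \cite{Ma2} and Oberdieck \cite{Ob}.
\begin{quote}
The integral over $M(b)$ of a polynomial in the classes $\kappa_i(y_j)$ depends only on the pairings among $b,y_1,\dots,y_m$.
\end{quote}
It is stated there for moduli of sheaves on $K3$ surfaces, and it holds for $M(b)$ with the same values. Indeed, the proof that $M(b)$ is of $K3^{[n]}$ type \cite{BLMNPS,PPZ}, which rests on \cite{BM,Yo}, connects it to a moduli space of sheaves. The steps are derived (anti-)equivalences, and deformations of categories together with their moduli spaces and twisted universal families. These steps preserve the integrals.

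\subsection{Chern numbers}

\begin{prop}\label{chern}
Suppose $r\geq0$ and $f\geq0$. For $\alpha\in b^\perp\otimes\BC$ we have
\[
\int_{M(b)}c_{r+1}(V)\,\frac{\theta(\alpha)^f}{f!}
=\sum_{0\leq 2k\leq f}\binom{d}{n-f+k}\frac{(\alpha^2/2)^k}{k!}\,\frac{(\alpha,v)^{f-2k}}{(f-2k)!}.
\]
\end{prop}

\begin{proof}
By universality we may replace $M(b)$ by the Hilbert scheme $S^{[n]}$ of a $K3$ surface. We may take $v$ to be the Mukai vector of a class $G^\vee$ of rank $1$, and $\alpha\in H^2(S,\BC)$, since all pairings are realized in this way. Then $c_2(G)=d$. Up to a twist and a trivial summand, $V$ is the tautological class $G^{[n]}$. Moreover
\[
\theta(\alpha)=-\alpha_n,\qquad(\alpha,v)=-\alpha\cdot c_1(G),
\]
where $\alpha_n$ is the symmetrization of $\alpha$. It suffices to show
\begin{equation}\label{series}
\sum_{m\geq0}z^m\int_{S^{[m]}}c(G^{[m]})\,e^{\alpha_m}
=(1+z)^{c_2(G)}\exp\Big(z\big(\tfrac12\alpha^2+\alpha\cdot c_1(G)\big)\Big).
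\end{equation}
The proposition is the part of the $z^n$-coefficient of degree $f$ in $\alpha$.

By \cite{EGL}, the left side of \eqref{series} is a fixed series times a product of universal series raised to the powers $c_2(G)$, $c_1(G)^2$, $\alpha^2$, and $\alpha\cdot c_1(G)$. If $G$ is a line bundle, Lehn's formula \cite{Le} reads
\[
\sum_mc(G^{[m]})=\exp\Big(\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\,\mathfrak q_i(c(G))\Big)\cdot1,
\]
where the $\mathfrak q_i$ are the Nakajima operators. The class $\alpha_m$ is pulled back from the symmetric product. Every term containing some $\mathfrak q_i$ with $i\geq2$ pushes forward to zero there. This proves \eqref{series} when $c_2(G)=0$.

It remains to find the series $C(z)=1+\cdots$ with exponent $c_2(G)$. Take $\alpha=0$, and let $G^\vee$ be the ideal sheaf of $m$ points. Formula \eqref{point} on $S^{[m]}$ says that the $z^m$-coefficient of $C(z)^m$ is $1$. These conditions determine $C$ recursively, and $1+z$ satisfies them.\footnote{For $\alpha=0$, formula \eqref{series} is a special case of \cite{MOP}.}
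\end{proof}

\begin{cor}\label{nonzero}
Suppose $f\geq0$ and $0\leq r\leq v^2$. Write $f=2k+e$ with $e\in\{0,1\}$. If $\sigma$ is the symplectic form of $M(b)$ and $H$ is its polarization, then
\[
\int_{M(b)}c_{r+1}(V)\,(\sigma+\bar\sigma)^{2k}H^e\neq0.
\]
\end{cor}

\begin{proof}
Write $\sigma+\bar\sigma=\theta(\alpha)$ and $H=\theta(x)$. Then $\alpha^2\neq0$ and $(\alpha,v)=0$. Also $(x,v)\neq0$, since $b$ and $v$ span $\Lambda_\BQ$. Evaluate Proposition \ref{chern} at $\alpha$ if $e=0$, and differentiate it at $\alpha$ in the direction $x$ if $e=1$. One term survives. Its binomial coefficient is $\binom{d}{\lfloor(r+1)/2\rfloor}\neq0$.
\end{proof}

\subsection{Quotients}
Let $E$ be stable of class $v$. We assume that $b$ lies counterclockwise from $v$. In the other case all arrows are reversed and $V$ is replaced by its dual, which changes its Chern classes only by signs.

Choose an open half-plane in $\Lambda_\BR$ with irrational boundary that contains $a$ and $b$. We work in the corresponding heart of the stability condition which contains $E$, and we represent the points of $M(b)$ by objects of this heart. Let $\omega$ be a linear form defining the half-plane. It is positive on nonzero objects of the heart.

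For $Q\in M(b)$ we have $\Ext^2(E,Q)=\Hom(Q,E)^*=0$. So $\RHom(E,\CQ)$ is represented by a complex of twisted vector bundles
\begin{equation}\label{complex}
U^0\to U^1.
\end{equation}
Outside the Brill--Noether locus
\[
Z_E=\{Q\in M(b):\Hom(E,Q)\neq0\},
\]
this map is injective on fibers with cokernel of rank $r$. Hence for $r\geq0$ \emph{the class $c_{r+1}(V)$ is supported on $Z_E$}.

Let $\Delta(x)\subset\Lambda_\BR$ denote the open triangle with vertices $0,x,v$.

\begin{lem}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[(i)] The object $E$ is an extension of semistable objects of classes $x$ and $v-x$ for some $x\in\Delta(b)$.
\item[(ii)] Every nonzero map $E\to Q$ with $Q\in M(b)$ is surjective with semistable kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an exact sequence $0\to K\to E\to Q\to0$ of nonzero objects, with $Q$ of class $x$. We claim that $K$ and $Q$ are semistable unless $E$ has a quotient with class in $\Delta(x)$.

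A destabilizing quotient of $Q$ has phase strictly between those of $v$ and $x$, and its value of $\omega$ is less than $\omega(x)<\omega(v)$. So its class lies in $\Delta(x)$. In the same way, a destabilizing subobject $K'\subset K$ has class in $\Delta(v-x)$, and then $E/K'$ has class in $\Delta(x)$. This proves the claim.

If $E$ has quotients with class in $\Delta(b)$, choose one whose class is closest to the line $\BR v$. The claim gives (i). Otherwise, let $E\to Q$ be nonzero with $Q\in M(b)$. If the image were a proper subobject of $Q$, its class would lie in $\Delta(b)$ by the stability of $E$ and $Q$. So the map is surjective, and the claim gives (ii).
\end{proof}

\section{The sheaf/cycle correspondence}

\subsection{Dimension four}

\begin{prop}\label{base}
The set $\cc(B_u)$ is independent of the root $u$. Denoting it by $T_1$, we have $0\in T_1=-T_1$ and $\cc(M(u))=T_2$.
\end{prop}

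\begin{proof}
Every rational curve in $M(u)$ meets every divisor. Hence
\begin{equation}\label{meets}
\cc(B_u)\subset\cc(D)\quad\text{for every divisor }D\subset M(u).
\end{equation}
For the same reason all uniruled divisors of $M(u)$ have the same image under $\cc$. This image contains $\cc(B_u^0)=\{0\}$.

Let $Y$ be a cubic. The lines meeting a general line $l$ form a surface in the Fano variety. It has a regular involution sending $l'$ to the third side of the triangle through $l$ and $l'$ \cite{V1}. Since $D_u$ is ample, its restriction to this surface meets its image under the involution. So $l$ lies in a triangle whose other sides belong to $D_u$, and
\[
\cc(l)\in\cc(B_{-u}\times B_{-u}).
\]
Apply Lemma \ref{transfer} with $N'=B^0_{-u}\times B_{-u}$. We obtain a divisor in $M(u)$ with classes in $\cc(B_{-u})$. By \eqref{meets} and symmetry, $\cc(B_u)=\cc(B_{-u})$. The assertions follow from Section \ref{roots} and Lemma \ref{transfer}(i).

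Let $Y$ be a Gushel--Mukai $4$-fold, and let $u,u'$ be orthogonal roots. Take $v=u+u'$ and $b=u$ in Section \ref{BN}. Then $f=1$ and $\Delta(b)$ contains no lattice point. For $E\in M(v)$, the locus $Z_E$ has positive dimension by Corollary \ref{nonzero}, so it meets $D_u$. Lemma \ref{dichotomy} gives
\[
\cc(M(v))\subset\cc(B_u\times M(u')).
\]
Both varieties have dimension $6$, so Lemma \ref{transfer} applies. From $N'=B_u\times D_{u'}$ we obtain a divisor in $M(v)$ with classes in $\cc(B_u\times B_{u'})$. From $N'=B_u^0\times\{E'\}$ we obtain a curve in $M(v)$ on which $\cc$ equals $\cc(E')$. The curve meets the divisor. Therefore
\[
\cc(M(u'))\subset\cc(B_u\times B_{u'}).
\]
Apply Lemma \ref{transfer} again, with $N'=B_u\times B^0_{u'}$. Together with \eqref{meets} it gives $\cc(B_{u'})\subset\cc(B_u)$. This holds for all ordered pairs of orthogonal roots, so the four sets agree. Finally $\cc(M(u'))=T_2$ by Lemma \ref{transfer}(i).
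\end{proof}

\subsection{Products of surfaces}
The next lemma is the analog of Voisin's characterization of O'Grady's filtration \cite{V3}.

\begin{lem}\label{length}
Let $N$ be a product of $m$ surfaces of the form $B_u$. Let $W\subset N$ be an irreducible closed subvariety of dimension $k$ on which $\cc$ has constant value $\zeta$. Then $\zeta\in T_{m-k}$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $N=N'\times B_u$, and let $W'\subset N'$ be the image of $W$.

If $W=W'\times\{y\}$, then $\zeta-\cc(y)\in T_{m-1-k}$ and we are done.

Suppose that the fibers of $W\to W'$ have positive dimension. They have dimension $1$, since $\cc$ is not constant on $B_u$. They meet $B_u^0$ by Lemma \ref{gamma}. So $\cc=\zeta$ on $W'$, which has dimension $k-1$, and induction applies.

In the remaining case $W\to W'$ is generically finite and $W\to B_u$ is not constant. Let $L$ be very ample on $N'$. The class $L^{k-1}\cap[W]$ is represented by an effective curve which is not contracted in $B_u$. Hence $\int_W\gamma L^{k-1}>0$. It follows that $W\cap(N'\times B_u^0)$ has image of dimension at least $k-1$ in $N'$. We have $\cc=\zeta$ on this image, and induction applies again.
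\end{proof}

\subsection{Induction}
From now on we fix a root $u$ and write $B=B_u$ and $B^0=B_u^0$.

\begin{thm}\label{sheafcycle}
Every semistable object $E\in\CA$ of class $v$ has $\cc(E)\in T_{n(v)}$.
\end{thm}

\begin{proof}
We use induction on $v^2$, starting from Proposition \ref{base}. For $\Lambda=A_1^{\oplus2}$ we treat the value $20$ immediately after the value $10$.

If $E$ is strictly semistable, its stable factors have classes $v_i$ on the ray of $v$. Then $\sum n(v_i)\leq n(v)$, and induction applies. So let $E$ be stable.

Choose $v=a+b$ as in Lemma \ref{lattice}. The classes $a$, $b$, $x$, and $v-x$, for $x\in\Lambda\cap\Delta(b)$, all precede $v$ in the induction. Moreover $(v,a)\geq0$ and $(v,b)\geq0$ by Lemma \ref{lattice}(iii), so Corollary \ref{nonzero} applies.

In case (i) of Lemma \ref{dichotomy}, we conclude from
\begin{equation}\label{sum}
n(x)+n(v-x)=n(v)+1-(x,v-x)
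\end{equation}
and Lemma \ref{lattice}(ii).

Assume case (ii). By induction and Lemma \ref{transfer}, there is a correspondence
\[
M(b)\xleftarrow{\ \pi\ }\Gamma\xrightarrow{\ \rho\ }N=B^{n(b)}.
\]
We claim that $\rho(\pi^{-1}Z_E)$ has dimension at least $f$. Write $f=2k+e$ with $e\in\{0,1\}$, and let $L$ be ample on $N$. The class $\pi_*\rho^*L^e$ is a positive multiple of $H^e$, since $M(b)$ has Picard rank $1$. Corollary \ref{nonzero} and the projection formula give
\[
\int_\Gamma\pi^*c_{r+1}(V)\cdot\rho^*\big((\sigma_N+\bar\sigma_N)^{2k}L^e\big)\neq0.
\]
As $c_{r+1}(V)$ is supported on $Z_E$, the claim follows.

For $Q\in Z_E$, the kernel of a nonzero map $E\to Q$ is semistable of class $a$. By induction,
\[
\cc(E)-\cc(y)\in T_{n(a)}\quad\text{for all }y\in\rho(\pi^{-1}Z_E).
\]
By countability, $B^{n(a)}\times B^{n(b)}$ contains a subvariety of dimension at least $f$ on which $\cc$ equals $\cc(E)$. Lemma \ref{length} and \eqref{f} give $\cc(E)\in T_{n(v)}$.
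\end{proof}

By \eqref{mukai} it follows that every $E\in\CA$ has $\cc(E)\in T_j$ for $2j=\dim\Ext^1(E,E)$.

\begin{cor}\label{lower}
Let $v$ be primitive, $M=M(v)$, and $n=n(v)$. There are generically finite surjections
\begin{equation}\label{Gamma}
M\xleftarrow{\ \pi\ }\Gamma\xrightarrow{\ \rho\ }B^n
\end{equation}
compatible with $\cc$ and with the $2$-forms. We have $\cc(M)=T_n$. If $\cc(E)\in T_{n-i}$, then $\dim O_E\geq i$. Moreover $\dim S_iM=2n-i$ for $0\leq i\leq n$.
\end{cor}

\begin{proof}
Apply Lemma \ref{transfer}. The bound on orbits comes from $N'=(B^0)^i\times\{y\}$ with $y\in B^{n-i}$, since orbits are fibers of $\cc$. Taking $N'=(B^0)^i\times B^{n-i}$ then gives $\dim S_iM\geq2n-i$. The opposite inequality is Voisin's.
\end{proof}

Diagram \eqref{Gamma} is a Chow-theoretic form of the surface decompositions studied in \cite{V5}.

\section{Orbits and zero-cycles}

\subsection{Constant cycle subvarieties}
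We now prove the converse to the bound in Corollary \ref{lower}. It does not follow from \eqref{Gamma}, which might contract a given constant cycle subvariety.

\begin{thm}\label{upper}
Let $b$ be primitive. Let $W\subset M(b)$ be an irreducible closed subvariety of dimension $k$ on which $\cc$ has constant value $\zeta$. Then $\zeta\in T_{n(b)-k}$.
\end{thm}

The following step changes the dimension of $W$, at the cost of passing to a larger moduli space.

\begin{prop}\label{step}
Fix $b$ and $W$ as above, and an integer $r<k$. Let $v$ and $a=v-b$ be primitive, with $(v,b)=r$, with $b$ counterclockwise from $v$, and with $v^2$ sufficiently large. If Theorem \ref{upper} holds for subvarieties of $M(a)$ of dimension $j=k-r-1$, then it holds for $W$.
\end{prop}

\begin{proof}
Put $n=n(b)$ and $d=n(v)$. Let $x_0$ generate $\Lambda\cap b^\perp$, so that $\pm\theta(x_0)$ is ample. Write
\[
v=\frac{r}{b^2}\,b+mx_0,\qquad |m|\gg0.
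\]
Fix $E\in M(v)$ with $\cc(E)\notin T_{d-1}$.

\medskip
\noindent\emph{Step 1. The kernels are stable.}
Let $x=\lambda v+\mu b$ be a lattice point of $\Delta(b)$, and put $\delta=|\det(b,v)|=O(|m|)$. Since $\lambda\delta$ is an integer, both $\lambda$ and $1-\lambda$ are at least $1/\delta$. Thus
\[
(x,v-x)=\lambda(1-\lambda)v^2+\mu(1-2\lambda)r-\mu^2b^2\geq\frac{v^2}{2\delta}-|r|-b^2\geq2
\]
for large $|m|$. By Theorem \ref{sheafcycle} and \eqref{sum}, case (i) of Lemma \ref{dichotomy} would give $\cc(E)\in T_{d-1}$. So case (ii) holds.

Let $P$ be the projective scheme of pairs $(Q,[\varphi])$ with $Q\in W$ and $0\neq\varphi\in\Hom(E,Q)$. Since $a$ is primitive, taking kernels defines a morphism
\[
g:P\to M(a).
\]
On its image $\cc$ has constant value $\cc(E)-\zeta$.

\medskip
\noindent\emph{Step 2. The image of $g$ has dimension at least $j$.}
In the notation of \eqref{complex}, $P$ is the zero locus of a section of $U^1(1)$ on $\BP(U^0)|_W$. Its localized Euler class $[P]^{\mathrm{vir}}$ has dimension $j$. Let $\xi=c_1(\CO(1))$, normalized compatibly with $\kappa$. By the projective bundle formula, $\xi^i\cap[P]^{\mathrm{vir}}$ pushes forward to $c_{r+1+i}(V)\cap[W]$.

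The family of kernels has class $[E\otimes\CO_P]-[\CQ(1)]$. For $y\in a^\perp$, the class $\theta(y)\in H^2(M(a),\BC)$ therefore satisfies
\[
-g^*\theta(y)=\kappa_1(y)+(y,b)\,\xi.
\]
Take $y=b-\varepsilon v$, where $\varepsilon=(a,b)/(a,v)=O(m^{-2})$. Then $\kappa_1(y)=O(|m|^{-1})$ and $(y,b)=b^2+O(m^{-2})$. Since $\ch(V)=\kappa(v)$ is an affine function of $m$, we have
\[
c_i(V)=\frac{m^i}{i!}\,\theta(x_0)^i+O(|m|^{i-1}).
\]
Combining these estimates, we find
\[
\int_{[P]^{\mathrm{vir}}}(-g^*\theta(y))^j=(b^2)^j\,\frac{m^k}{k!}\int_W\theta(x_0)^k+O(|m|^{k-1}).
\]
The left side is independent of $E$, and it is nonzero for large $|m|$. Hence $\dim g(P)\geq j$.

\medskip
\noindent\emph{Step 3. Cancellation.}
We have $n(a)-j=d+n-k$. So the hypothesis on $M(a)$ gives
\[
\cc(E)-\zeta\in T_{d+n-k}.
\]
By Corollary \ref{lower}, every $z\in B^d$ satisfies $\cc(z)=\cc(E)$ for some $E\in M(v)$. For very general $z$ this class is not in $T_{d-1}$, by Mumford's theorem. Hence
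\[
\{(z,z')\in B_u^d\times B_{-u}^{d+n-k}:\cc(z)+\cc(z')=\zeta\}
\]
has a component dominating $B_u^d$. It has dimension at least $2d$, and Lemma \ref{length} gives $\zeta\in T_{n-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The case $k=0$ is Theorem \ref{sheafcycle}. For $k=1$, the curve $W$ meets a divisor in $\pi(\rho^{-1}(B^0\times B^{n(b)-1}))$, and the claim follows.

Let $e$ be the positive generator of $(\Lambda,b)\subset\BZ$. Take $r=\pm e$ with $r\neq b^2$. The solutions of $(v,b)=r$ form a progression $v_0+\BZ x_0$ of primitive vectors. A prime dividing $a=v-b$ must divide $r-b^2$. Since $x_0$ is primitive, each such prime excludes at most one residue class of the progression. So $a$ is primitive for infinitely many $v$ on either side of $\BR b$, and Proposition \ref{step} applies whenever $r<k$.

Let $\Lambda=A_1^{\oplus2}$, so that $e=2$. If $k\geq3$, then $n(b)\geq3$ because $W$ is isotropic. So $r=2$ is allowed, and it reduces dimension $k$ to dimension $k-3$. In particular the case $k=3$ holds. The choice $r=-2$ reduces $k=2$ to $k=3$. This settles all $k$.

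Let $\Lambda=A_2$, viewed as the Eisenstein integers. Then $e=3$ if $\sqrt{-3}$ divides $b$, and $e=1$ otherwise. If $e=1$, take $r=1$. Then $(a,b)=1-b^2\equiv2\pmod3$, so $a$ also has $e=1$. This reduces $k$ to $k-2$, and settles all classes with $e=1$.

If $e=3$, take $r=-3$. Now $x_0=\pm b/\sqrt{-3}$ is not divisible by $\sqrt{-3}$. We may therefore choose the residue class modulo $3$ so that $a$ is not divisible by $\sqrt{-3}$ either. This reduces the assertion to the previous case.
\end{proof}

Theorem \ref{orbits} follows from Corollary \ref{lower} and Theorem \ref{upper}.

\subsection{Proof of Theorem \ref{main}}
Statement (A) is contained in Corollary \ref{lower}. For (B) we need one relation from dimension $4$.

\begin{lem}\label{square}
For $s\in T_1$ we have $s\times s=0$ in $\CH_2(Y^2)$.
\end{lem}

\begin{proof}
Write $s=\cc(x)$ with $x\in D_u$, and let $o\in\CH_0(M(u))$ be the class of a point of $\Sigma_u$.

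In the cubic case, Voisin's rational self-map acts on $[x]-o$ by $-2$; see \cite[Section 4.2]{V4} and \cite{SV}. So there is a point $x'$ with $[x']+2[x]=3o$. Applying $\cc^1$ gives $\cc(x')=-2s$. Applying $\cc^2$ then gives $6\,s\times s=0$.

In the Gushel--Mukai case, let $\iota$ be the involution of $M(u)$ over the sextic in $\BP^5$. On a hypersurface, the product of the hyperplane class with any $1$-cycle is a multiple of the class of a linear section. Apply this to the image of a rational curve through $x$, and pull back to $M(u)$. We find that $[x]+[\iota x]$ is independent of $x\in D_u$; compare \cite{BL}. Taking $x\in D_u\cap\Sigma_u$ shows that it equals $2o$. Applying $\cc^1$ and $\cc^2$ gives $2\,s\times s=0$.
\end{proof}

Let $M=M(v)$ and $n=n(v)$. For $\zeta\in T_n$, let $[\zeta]\in\CH_0(M)$ be the class of any $E$ with $\cc(E)=\zeta$. For $j\leq n$ and $s_1,\dots,s_j\in T_1$, put
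\[
\langle s_1,\dots,s_j\rangle=\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}\Big[\sum_{l\in I}s_l\Big].
\]
Let $\CH_0(M)_{(j)}$ be the span of these classes.

By inclusion--exclusion, $\cc^i\langle s_1,\dots,s_j\rangle$ is the sum of the products $s_{l_1}\times\cdots\times s_{l_i}$ in which all $j$ indices occur. This sum is empty for $i<j$. It vanishes for $i>j$ by Lemma \ref{square}. By \eqref{poly}, the operator $\Pi_j\circ\cc^j$ is thus the identity on $\CH_0(M)_{(j)}$ and zero on the other spaces $\CH_0(M)_{(i)}$. So the sum of these spaces is direct.

By M\"obius inversion, the points with $\cc(E)\in T_{n-i}$ span the sum of the spaces with $j\leq n-i$. Theorem \ref{orbits} identifies these points with $S_iM$. Hence
\[
S_i\CH_0(M)=\bigoplus_{j\leq n-i}\CH_0(M)_{(j)},\qquad
F^{2n-2i+1}=\bigoplus_{j>n-i}\CH_0(M)_{(j)}.
\]
This proves (B).\qed

\begin{rmk}\label{BBrmk}
After subtracting products of algebraic classes, the cycle on $M\times Y$ defining $\cc$ has cohomology class in $H^2(M)\otimes H^4(Y)$. Then $\Pi_j\circ\cc^j$ kills the holomorphic forms of degree different from $2j$. If a Bloch--Beilinson filtration exists, this projector therefore kills all its graded pieces except the $2j$-th. So that filtration agrees with \eqref{BB}.
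\end{rmk}

\subsection{Proof of Corollary \ref{all}}
Let $C_1,\dots,C_n\subset B$ be general very ample curves. By \eqref{Gamma}, the varieties $\pi(\rho^{-1}(C_1\times\cdots\times C_n))$ form a covering family of Lagrangian subvarieties of $M(v)$.

Any member $X$ of $\mathcal M_v$ is a specialization of a very general $M(v)$ in a smooth projective family over a curve. Limits of Lagrangian cycles are Lagrangian, and they cover $X$ by properness of the relative Chow variety.

A component of $S_iM(v)$ of dimension $2n-i$ specializes to a closed subset of $X$ of the same dimension. After a finite base change, each point of this subset is the specialization of a point whose orbit contains an $i$-dimensional subvariety. Rational equivalence specializes, so the subset lies in $S_iX$. Together with Voisin's upper bound this gives (A).\qed

\appendix
\section{Lattice triangles}

\begin{lem}\label{lattice}
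Let $v\in\Lambda$ with $v^2>2$. There is a primitive $b\notin\BR v$ such that, with $a=v-b$:
\begin{enumerate}
\item[(i)] $(a,b)\leq1$;
\item[(ii)] $(x,v-x)\geq1$ for all $x\in\Lambda\cap\Delta(b)$;
\item[(iii)] $a^2,b^2<v^2$, except that $(a^2,b^2)=(4,20)$ if $\Lambda=A_1^{\oplus2}$ and $v^2=16$.
\end{enumerate}
If $\Lambda=A_1^{\oplus2}$ and $v^2\in\{16,20\}$, then the classes $x$ and $v-x$ in \textup{(ii)} have square at most $10$. For $v^2=20$ so do $a$ and $b$.
\end{lem}

\begin{proof}
Put $q(x)=(x,v-x)$.

\medskip
\noindent\emph{The lattice $A_1^{\oplus2}$.}
Up to isometry $v=(p,J)$ with $0\leq p\leq J$, and
\[
q(s,j)=2s(p-s)+2j(J-j).
\]
For $v=(1,1)$ or $(1,2)$ take $b=(1,0)$; then $\Delta(b)$ contains no lattice point.

Otherwise $J\geq2$. Take $b=(s,1)$ with $s>0$ minimal such that $q(s,1)\leq0$. Then (i) holds, and $t=s-p\geq1$. A lattice point $(s',j)\in\Delta(b)$ has $0<s'<s$ and $0<j<J$. So $q(s',j)\geq q(s',1)>0$, which is (ii).

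For (iii) it suffices that $t^2<2J-1$ and $s^2+1<p^2+J^2$. If $t\geq2$, minimality gives $(s-1)(t-1)\leq J-2$. Hence $s\leq J-1$ and $t^2\leq2(t-1)^2+2\leq2J-2$, as required. If $t=1$, the only condition is $2p+2<J^2$. Among the remaining vectors it fails only for $v=(2,2)$.

For $v=(2,2)$ we get $b=(3,1)$, and $\Delta(b)$ contains only the lattice point $(2,1)$. For $v=(1,3)$ we get $b=(2,1)$, and the lattice points are $(1,1)$ and $(1,2)$. This gives the last assertions.

\medskip
\noindent\emph{The lattice $A_2$.}
Write its points as $(s,j)=s+j\sqrt{-3}/2$, with $j\in\BZ$ and $s\in\BZ+j/2$. Up to isometry $v=(p,J)$ with $J\geq2$ and $0\leq p\leq J/2$, and
\[
q(s,j)=2s(p-s)+\tfrac32j(J-j).
\]
Take $b=(s,1)$ with $s>0$ minimal such that $q(s,1)\leq1$. Then (i) holds, and $t=s-p>0$.

Let $(s',j)\in\Delta(b)$ be a lattice point, so that $0<s'<s$ and $0<j<J$. If $s'\leq\max(p,s-1)$, then $q(s',j)\geq q(s',1)>1$ by concavity. Otherwise $s'=s-\frac12$, the integer $j$ is even, and $t\geq1$. Lying in $\Delta(b)$ then implies $2t(j-1)<J-1$. So $2\leq j\leq J/2$ and $2t<J-1$. Since $q(s-1,1)\geq2$, we find
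\[
q(s',j)\geq q(s',2)=q(s-1,1)+\tfrac32J-p-2t-3\geq J-1-2t>0.
\]
This proves (ii).

For (iii) it suffices that
\[
t^2<\tfrac34(2J-1),\qquad s^2-p^2<\tfrac34(J^2-1).
\]
If $t\leq1$, both hold because $s^2-p^2\leq t(J+t)$, and $t=\frac12$ when $J=2$.

If $t>1$, minimality gives $2(s-1)(t-1)\leq\frac12(3J-7)$. This forces $J\geq4$, since $t$ is an integer for $J=3$. It also gives $t^2\leq2(t-1)^2+2\leq\frac32(J-1)$ and
\[
s^2-p^2=2(s-1)(t-1)+2p-2+4t-t^2\leq\tfrac12(5J-3).
\]
Both required inequalities follow.
\end{proof}

\end{document}
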